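\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\JJ}{\mathcal J}
\newcommand{\GF}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\title{Fixed point sets of $p$-toral groups\\ in the standard contact $\R^{2n+1}$ are tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every closed contact manifold, tight or overtwisted, embeds into a standard contact Euclidean space. We ask whether an overtwisted one can be the fixed point set of a compact Lie group of contactomorphisms, and prove that this is impossible exactly when the group is $p$-toral. In particular, a contactomorphism of prime power order of the standard Euclidean space or of the standard sphere has a tight fixed point set. By contrast, every closed contact manifold is the fixed point set of a contactomorphism of order $12$ of a standard Euclidean space.
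\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Contact manifolds of dimension at least $3$ fall into two classes. Those which contain an overtwisted disc in the sense of \cite{BEM15} are {\em overtwisted}, and the others are {\em tight}. We count $1$-manifolds and the empty set as tight. The basic tight example is $\xi_0=\{dz-y\,dx=0\}$ on $\R^{2n+1}$, see \cite{Be83} for $n=1$. Throughout the paper contact structures are co-oriented, contact maps preserve co-orientations, and group actions are smooth.

The fixed point set of a compact group of contactomorphisms is a contact submanifold. A compact Lie group is called {\em $p$-toral} if its identity component is a torus and the number of its components is a power of the prime $p$. Finite $p$-groups and tori are examples. Our main result is the following.

\begin{thm}\label{thm:main}
For a compact Lie group $G$ the following conditions are equivalent.
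\begin{itemize}
\item[(i)] For every $n$, every contact action of $G$ on $(\R^{2n+1},\xi_0)$ has a tight fixed point set.
\item[(ii)] $G$ is $p$-toral for some prime $p$.
\end{itemize}
\end{thm}

Nothing is assumed about the action at infinity.

\begin{cor}\label{cor:sphere}
The fixed point set of a $p$-toral group of contactomorphisms of the standard sphere $S^{2n+1}$ is tight.
\end{cor}

To see this, remove a fixed point which is not on a given overtwisted disc. What remains of the sphere is $(\R^{2n+1},\xi_0)$, see \cite[Proposition 2.1.8]{Ge08}.

For instance, if such a fixed point set is diffeomorphic to $S^3$, then it is the standard contact sphere, by \cite{El92}. There are also purely topological consequences. The connected sum of the Poincar\'e sphere with its mirror image bounds an acyclic $4$-manifold, and is therefore the fixed point set of a smooth $\Z/p$-action on a sphere, see \cite{Jo71}. It has no tight contact structure \cite{EH01}, so no such action preserves the standard contact structure.

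For the remaining groups tightness fails in a strong way.

\begin{thm}\label{thm:real}
Let $(Y,\xi)$ be a closed contact manifold and $G$ a compact Lie group. Suppose that
\begin{itemize}
\item[a)] $G$ is not $p$-toral for any $p$, and the complex vector bundle $\xi$ is stably trivial, or
\item[b)] $G=\Z/r\times\Z/s$, where $r,s\geq3$ are coprime.
\end{itemize}
Then for some $n$ there is a contact action of $G$ on $(\R^{2n+1},\xi_0)$ whose fixed point set is contactomorphic to $(Y,\xi)$.
\end{thm}

We do not know whether a group which is not $p$-toral can act on a standard {\em sphere} with an overtwisted fixed point set. We have not tried to minimize $n$.

\medskip
In dimension $3$ the transformation group of the standard contact space is well understood. Eliashberg and Mishachev \cite{EM21} proved that the tight contact structures on $\R^3$ which are standard at infinity form a contractible space, and deduced that the compactly supported contactomorphisms do too. Their proof rests on the theory of characteristic foliations on surfaces. We study the same transformation group in all dimensions through its compact subgroups. These are far from linear. If $X$ is a contractible Stein domain of real dimension at least $6$, then the contact boundary of $X\times\C$ is the standard sphere \cite{CE12}, and the rotations of $\C$ have fixed point set $\partial X$. So ``tight'' cannot be replaced by ``standard'' in the conclusion of Corollary \ref{cor:sphere}. Nor does tightness of the ambient manifold suffice in Theorem \ref{thm:main}: the product of a closed overtwisted manifold with a small disc is tight \cite{HMP20}, and the disc can be rotated.

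For smooth actions the special role of $p$-groups goes back to P.~A.~Smith, see \cite{Br72}. Actions of other groups on Euclidean spaces with empty or prescribed fixed point sets were constructed by Conner and Floyd \cite{CF59}, Hsiang and Hsiang \cite{HH67}, and Edmonds and Lee \cite{EL75}. Theorem \ref{thm:real} is a contact counterpart of their results, and we use their device of an equivariant map of degree zero. Karshon and Ziltener \cite{KZ18} lifted such actions to symplectic vector spaces; the fixed point sets obtained in this way are cotangent bundles. On the rigid side, the closest earlier results are the localization theorem of Seidel and Smith for Floer cohomology \cite{SS10} and Treumann's Smith theory for sheaves \cite{Tr19}. They start from an action on a symplectic manifold with convex ends, or on the base of a cotangent bundle. A contact action on a sphere does not come with an invariant filling, and our argument does not produce one.

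\subsubsection*{Outline of the proof and plan of the paper}

The first step is a contractibility statement. Without conditions at infinity, the group of contactomorphisms of $\R^{2n+1}$ which are the identity on a ball is contractible for an elementary reason. As a result, an action of a finite group $G$ with a fixed point is conjugate to a linear action by a {\em family} of contactomorphisms, parameterized by any closed free $G$-manifold. This is Proposition \ref{prop:straight}.

Next, if the fixed point set is overtwisted, we find an invariant Legendrian unknot whose fixed part contains a zigzag, see Proposition \ref{prop:zigzag}. By the first step this unknot has an invariant generating function over every closed free $G$-manifold.

Zigzags obstruct generating functions and sheaves, see \cite{STZ17} for the sheaf version of the argument. In Section \ref{sec:local} we show that for a $p$-group a zigzag in the fixed part alone is already an obstruction. The non-fixed part contributes only classes which are annihilated by a bounded power of an Euler class in equivariant stable cohomotopy. By Carlsson's solution of the Segal conjecture, there is no such bound for the fixed part. This use of the Segal conjecture is borrowed from the theory of Borsuk--Ulam theorems, see \cite{Ba92}.

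The examples are constructed in Sections \ref{sec:domain} and \ref{sec:real}. We take a family of contact manifolds over a representation. Its fiber over the origin is a thin neighborhood of $Y$, and its fibers over a certain invariant open cell are standard. An engulfing argument shows that the associated contact manifold is standard. The pieces are assembled in Section \ref{sec:proof}.

\section{Contact actions on the standard space}\label{sec:actions}

\subsection{Balls and products}

We identify $(\R^{2n+1},\xi_0)$ with $J^1\R^n$, and call a contact manifold {\em standard} if it is contactomorphic to this space. Let $B\subset J^1\R^n$ be the closed unit ball, and let $\delta_t(x,y,z)=(tx,ty,t^2z)$, $t>0$, be the contact dilations. We recall the contact disc theorem \cite[Theorem 2.6.7]{Ge08}.

\begin{lemma}\label{lm:disc}
Any two contact embeddings of $B$ into a connected contact manifold of the same dimension are related by a compactly supported ambient contact isotopy.
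\end{lemma}

On a Hermitian space $W$ we use the form $\lambda=\frac12\sum(x_idy_i-y_idx_i)$. If $\alpha$ is a contact form on $N$, we equip $N\times W$ with the form $\alpha+\lambda$.

\begin{lemma}\label{lm:product}
Let $j:(N,\alpha)\to(N',\alpha')$ be an embedding with $j^*\alpha'=\mu^2\alpha$, $\mu>0$. Then $(x,w)\mapsto(j(x),\mu(x)w)$ is a contact embedding $N\times W\to N'\times W$. In particular, if $N$ is standard, then so is $N\times W$, for every choice of $\alpha$.
\end{lemma}

\begin{proof}
The map pulls $\alpha'+\lambda$ back to $\mu^2(\alpha+\lambda)$. For the second claim, the substitution $z\mapsto z+\frac12x'\cdot y'$, where $w=x'+iy'$, identifies $J^1\R^n\times\C^k$ with $J^1\R^{n+k}$.
\end{proof}

We use overtwistedness in higher dimensions only through the following criterion of Casals, Murphy and Presas \cite[Theorem 1.1]{CMP19}.

\begin{thm}\label{thm:CMP}
Let $\alpha_\ot$ be any overtwisted contact form on $\R^3$, and $d\geq2$. A contact manifold of dimension $2d+1$ is overtwisted if and only if $(\R^3\times\C^{d-1},\alpha_\ot+\lambda)$ admits a contact embedding into it.
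\end{thm}

\subsection{Normalized actions}

Until the end of Section \ref{sec:local} the group $G$ is finite. Suppose that $\R^n=\R^d\oplus V$, where $d\geq2$ and $V$ is an orthogonal representation with $V^G=0$. We write $x=(u,v)$, and denote by $\rho$ the induced linear action on $J^1\R^n$. Its fixed point set is $J^1\R^d$.

A contact action on $J^1\R^n$ is called {\em normalized} if it coincides on $B$ with an action $\rho$ of this form. We then denote by $F$ the component of the fixed point set which contains the origin. Thus $F\cap B=B_F$, where $B_F$ is the unit ball of $J^1\R^d$.

\begin{lemma}\label{lm:normal}
If $G$ acts on a standard contact manifold with an overtwisted fixed point set, then $G$ has a normalized action with $F$ overtwisted.
\end{lemma}

\begin{proof}
Choose an invariant contact form, and a point $o$ in an overtwisted component of the fixed point set. If this component has dimension $3$, multiply the manifold by $\C$ with the trivial action. The component remains overtwisted by Theorem \ref{thm:CMP}. The contact hyperplane at $o$ is now a unitary representation $\C^d\oplus W$ with $d\geq2$ and $W^G=0$. Multiply the manifold by the conjugate representation $\overline W$. This does not change the fixed point set, and the manifold is still standard by Lemma \ref{lm:product}.

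Let $V$ be the real representation underlying $W$, so that $W\oplus\overline W\cong V\otimes\C$. By the equivariant Darboux theorem, the action near $o$ is conjugate to $\rho$ near $0$. Since $\rho$ commutes with dilations, there is an equivariant contact embedding of $(B,\rho)$. By Lemma \ref{lm:disc} we can identify the manifold with $J^1\R^n$ so that this embedding becomes the inclusion.
\end{proof}

\subsection{Linearization in a family}

\begin{prop}\label{prop:straight}
Consider a normalized action, and let $E$ be a closed manifold with a free $G$-action. There is a smooth family $\Phi_b$, $b\in E$, of contactomorphisms of $J^1\R^n$ such that
$$\Phi_b|_B=\Id,\qquad \Phi_{gb}\circ g=\rho(g)\circ\Phi_b\quad\hbox{for all }g\in G.$$
\end{prop}

\begin{proof}
Let $\DD$ be the group of contactomorphisms which are the identity on $B$. The formula $g\cdot\Phi=\rho(g)\Phi g^{-1}$ defines an action of $G$ on the set $\DD$. We need a smooth equivariant map $E\to\DD$.

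For $\phi\in\DD$ put $\phi_{(t)}=\delta_t^{-1}\phi\delta_t$ for $t\in(0,1]$, and $\phi_{(0)}=\Id$. The map $\phi_{(t)}$ is the identity on $\delta_t^{-1}B$, so this family lies in $\DD$ and is smooth at $t=0$. Hence any $\Phi,\Psi\in\DD$ are joined by the canonical path
$$[\Phi,\Psi]_t=(\Psi\Phi^{-1})_{(t)}\Phi.$$
Since $\rho$ commutes with dilations, $[g\cdot\Phi,g\cdot\Psi]_t=g\cdot[\Phi,\Psi]_t$.

Cover $E$ by finitely many sets $G\cdot O$, where $O$ is open and its translates are disjoint. On $G\cdot O$ there is an equivariant map equal to $g\cdot\Id$ on $gO$. We patch these maps one after another by the canonical paths, taking for $t$ an invariant cut-off function on $E$.
\end{proof}

\section{Invariant Legendrian spheres with a zigzag}\label{sec:zigzag}

\subsection{Test spheres}\label{sec:test}

A function $f(x,\eta)$ {\em generates} the Legendrian submanifold
$$\{(x,\partial_xf,f):\partial_\eta f=0\},$$
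where the equation is assumed to be cut out transversely and its solution set to be embedded by this formula.

Fix a smooth function $f(r,\eta)$ on $[0,\infty)\times\R$ and a number $r_0>0$ such that
\begin{itemize}
\item[-] $f=\eta$ outside a compact set;
\item[-] $f(r,\cdot)$ has exactly two critical points for $r<r_0$, both non-degenerate; they cancel in a generic death at $r=r_0$, and there are none for $r>r_0$;
\item[-] the lower critical value equals $r/2$ for small $r$, and is positive for $r\in(0,r_0]$.
\end{itemize}
If $r(x)\geq0$ is a proper function for which $r_0$ is a regular value, then $f(r(x),\eta)$ generates a closed Legendrian submanifold $T[r]$. For $r=|x|^2$ this is the standard unknot, whose front is a flying saucer.

Take a constant $\kappa\in[1,2]$, to be chosen later. Let $e_1$ be the first basis vector of $\R^d$, and set
$$f_s(x,\eta)=f(|u-se_1|^2+\kappa|v|^2,\eta).$$
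The {\em test sphere} $T(s,c)$ is the Legendrian generated by $f_s+c$. It is $\rho$-invariant, its fixed part does not depend on $\kappa$, and
\begin{equation}\label{eq:fixed}
\hbox{a point of $T(s,c)$ is fixed by $\rho$ if and only if $v=0$.}
\end{equation}
Near its lowest point $T(s,c)$ is the $1$-jet graph of the paraboloid
$$z=c+\tfrac12(|u-se_1|^2+\kappa|v|^2).$$
Replacing $f$ by $t^2f(r/t^2,\eta/t^2)$ with a small $t$, and choosing a small square $\Pi=\{|s|,|c|\leq\sigma\}$, we arrange the following for all $(s,c)\in\Pi$ and all $\kappa$: the sphere $T(s,c)$ lies in $\Int B$, and in the region $\{z\leq\sigma\}$ it coincides with the $1$-jet graph of the paraboloid.

\subsection{Creating a zigzag in the fixed point set}

By a {\em zigzag} we mean a Legendrian line $Z\subset J^1\R$ which equals the zero section outside a compact set, and whose front is an embedded curve with exactly two cusps, one on each side of the vertical axis. The front meets this axis at three heights $z_1<z_2<z_3$. One cusp joins the two lower branches and the other joins the two upper ones.

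Consider the contactomorphism
$$\Sigma(u,y,z)=(u-y,\,y,\,z-\tfrac12|y|^2)$$
of $J^1\R^d$. We write $Z\times\R^{d-1}\subset J^1\R^d$ for the product of $Z$ with the zero section. Applying a dilation, we fix a zigzag $Z$ whose front is horizontal outside a compact subset of $\Int\Pi$, and for which $\Sigma^{-1}(Z\times\R^{d-1})\subset\{z\leq\sigma\}$.

\begin{prop}\label{prop:zigzag}
Consider a normalized action with $F$ overtwisted. There are $\kappa\in[1,2]$ and an isotopy $\Lambda_t$, $t\in[0,1]$, of closed invariant Legendrian submanifolds with the following properties.
\begin{itemize}
\item[(i)] $\Lambda_0$ lies in $B$. It is generated by a function on $\R^n\times\R$ which is invariant in $x$ and equals $\eta$ outside a compact set.
\item[(ii)] For $(s,c)\in\Pi$, the intersection $\Lambda_1\cap T(s,c)$ contains a fixed point if and only if $(s,c)$ lies on the front of $Z$.
\item[(iii)] $\Lambda_1\cap T(0,z_2)$ contains exactly one fixed point $P$. The two tangent spaces at $P$ are transverse in the contact hyperplane.
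\end{itemize}
\end{prop}

The first two steps of the proof are a version of the fact that the unknot in an overtwisted manifold is loose \cite{CMP19}.

\begin{proof}
{\bf Step 1.} {\em There are an overtwisted $\R^3$, a Legendrian knot $K$ in it, and contact embeddings $j_1,j_2$ of $J^1\R$ into it, such that $j_1(K_0)=K$ and $j_2^{-1}(K)=Z$. Here $K_0=T[u_1^2]$.}

In an overtwisted $S^3$, let $K'$ be the boundary of an overtwisted disc whose complement is overtwisted. It has Thurston--Bennequin invariant $0$ and rotation number $\pm1$. Choose a contact embedding $j_2$ of $J^1\R$ into a small neighborhood of an arc of $K'$ such that $j_2^{-1}(K')$ is the zero section. Replacing the zero section by $Z$ gives a stabilization $K$ of $K'$. The sign of the stabilization is determined by the direction in which $j_2$ runs along $K'$, so we may assume that $K$ has invariants $(-1,0)$.

Topologically trivial Legendrian knots with overtwisted complements are classified up to a co-orientation preserving contactomorphism by these two invariants \cite[Section 4]{EF09}. Hence $K$ is the image of a small standard unknot under a contactomorphism, and this gives $j_1$. Two standard charts cannot cover an overtwisted $S^3$ \cite[Theorem 2]{CKS09}, so we may remove a point outside their images.

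{\bf Step 2.} {\em Moving an unknot inside $F$.}

By Theorem \ref{thm:CMP}, $F$ contains the product of this overtwisted $\R^3$ with $\C^{d-1}$. Lemma \ref{lm:product} extends $j_1,j_2$ to contact embeddings $J_1,J_2:J^1\R^d\to\R^3\times\C^{d-1}\subset F$, and
$$J_1(K_0\times\R^{d-1})=K\times\R^{d-1},\qquad J_2^{-1}(K\times\R^{d-1})=Z\times\R^{d-1}.$$
Let $\beta$ be a smooth function on $[0,\infty)$ which vanishes on $[0,1]$ and then increases to infinity with positive derivative. Write $u=(u_1,u')$ and set
$$r_\ell(u)=u_1^2+\beta(|u'|/\ell),\qquad L=T[r_\ell]\subset J^1\R^d.$$
Over $\{|u'|\leq\ell\}$ the Legendrian $L$ coincides with $K_0\times\R^{d-1}$. Its projection to the factor $J^1\R$ of $J^1\R\times\C^{d-1}$ is a compact set independent of $\ell$. Therefore the points at which $J_1(L)$ differs from $K\times\R^{d-1}$ go to infinity in $\C^{d-1}$ as $\ell\to\infty$. We fix $\ell$ so large that they avoid the compact set $J_2(\Sigma(B_F))$.

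Put $\Lambda_0=\delta_\tau\big(T[r_\ell(u)+|v|^2]\big)$, with $\tau$ so small that $\Lambda_0\subset B$. It satisfies (i), and its fixed part is $\delta_\tau L$. We now apply Lemma \ref{lm:disc} twice in $F$. The first isotopy carries the inclusion of $B_F$ to $J_1\delta_\tau^{-1}|_{B_F}$. The second carries $J_2\Sigma|_{B_F}$ to the inclusion. Together they move $\delta_\tau L$ to a Legendrian $L_1$ with
$$L_1\cap B_F=\Sigma^{-1}(Z\times\R^{d-1})\cap B_F.$$

{\bf Step 3.} {\em The equivariant extension.}

Take the Hamiltonian of this isotopy with respect to an invariant contact form, extend it to a compactly supported function on $J^1\R^n$, and average over $G$. The resulting contact isotopy is equivariant. Hence it preserves $F$, where it restricts to the given isotopy. Let $\Lambda_t$ be the images of $\Lambda_0$. The fixed part of $\Lambda_1$ is $L_1$.

The set $\Sigma^{-1}(Z\times\R^{d-1})$ lies in $\{z\leq\sigma\}$. So in computing $L_1\cap T(s,c)$ we may replace the fixed part of $T(s,c)$ by the $1$-jet graph of $c+\frac12|u-se_1|^2$. The map $\Sigma$ takes this graph to the fiber $\{u=se_1,\ z=c\}$. The fiber meets $Z\times\R^{d-1}$ exactly when $(s,c)$ is on the front of $Z$. For $(s,c)=(0,z_2)$ they meet in one point, with transverse tangent spaces. This proves (ii), and the part of (iii) concerning the directions tangent to $F$.

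The tangent spaces of $\Lambda_1$ and $T(0,z_2)$ at $P$ are invariant, so each is the sum of its fixed part and a Lagrangian subspace of $V\oplus V$. For $T(0,z_2)$ this subspace is $\{(v,\kappa v)\}$. If a Lagrangian subspace contains $(v,\kappa v)$ and $(v',\kappa'v')$ with $\kappa\neq\kappa'$, then $v\perp v'$. Hence transversality holds for all but finitely many $\kappa$.
\end{proof}

\section{Localization for generating functions}\label{sec:local}

This section is devoted to the following statement.

\begin{prop}\label{prop:rigid}
For a normalized action of a finite $p$-group the contact manifold $F$ is tight.
\end{prop}

\subsection{The Euler class}

Let $\pi^*_G$ denote equivariant stable cohomotopy, in the degrees $mV+j$ with $m\geq0$ and $j\in\Z$. The inclusion $S^0\subset S^V$ defines the Euler class $a\in\pi^V_G(\mathrm{pt})$. Let $A'\subset A$ be invariant open subsets of a $G$-manifold. We say that $a^m$ {\em kills} the pair $(A,A')$ if multiplication by $a^m$ is zero on $\pi^*_G(A,A')$.

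\begin{lemma}\label{lm:kill}
Let $A_0\subset A_1\subset A_2\subset A_3$ be invariant open subsets of a $G$-manifold.
\begin{itemize}
\item[(i)] If $A_1\setminus A_0$ lies in an invariant open set $\Omega$ which has an equivariant map to $V\setminus0$, then $a$ kills $(A_1,A_0)$.
\item[(ii)] If two of the pairs $(A_1,A_0)$, $(A_2,A_0)$, $(A_2,A_1)$ are killed by $a^m$ and $a^{m'}$, then the third is killed by $a^{m+m'}$.
\item[(iii)] If $a^m$ kills $(A_2,A_0)$ and $(A_3,A_1)$, then $a^{2m}$ kills $(A_2,A_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By excision, $\pi_G^*(A_1,A_0)=\pi^*_G(A_1\cap\Omega,A_0\cap\Omega)$. This is a module over $\pi_G^*(\Omega)$. The class $a$ restricts to zero on $\Omega$, because the given map lets us push $0\in S^V$ to infinity along rays.

(ii) This follows from the exact sequence of the triple.

(iii) In the exact sequence
$$\pi_G^{*-1}(A_1,A_0)\to\pi_G^*(A_2,A_1)\to\pi_G^*(A_2,A_0)$$
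the first map factors through $\pi_G^*(A_3,A_1)$. For any class $\gamma$ in the middle group, $a^m\gamma$ lies in the image of this map. Hence $a^{2m}\gamma=0$.
\end{proof}

The order of $G$ matters only in the next lemma.

\begin{lemma}\label{lm:Segal}
Let $G$ be a finite $p$-group. For every $m$ there is a closed connected free $G$-manifold $E$ such that $a^m\neq0$ in $\pi_G^{mV}(E)$.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of the Burnside ring, and let $EG^{(k)}$ be the finite skeleta of a contractible free $G$-complex. The Segal conjecture states that the natural map
$$\pi_G^{mV}(\mathrm{pt})^\wedge_I\longrightarrow\varprojlim_k\pi_G^{mV}(EG^{(k)})$$
is an isomorphism. It was proved by Carlsson \cite{Ca84}; see \cite{AHJM88} for the form with degrees indexed by representations.

Since $V^G=0$, taking the degree on fixed points gives a homomorphism $\pi_G^{mV}(\mathrm{pt})\to\Z$ which sends $a^m$ to $1$. It sends $I\cdot\pi_G^{mV}(\mathrm{pt})$ into $p\Z$, because a finite $G$-set and its fixed point set have the same cardinality modulo $p$. So $a^m$ is non-zero in the completion, and therefore on some $EG^{(k)}$. Embed $G$ in $U(l)$, and let $E$ be the Stiefel manifold of unitary $l$-frames in $\C^N$. For large $N$ there is an equivariant map $EG^{(k)}\to E$, so $a^m$ is non-zero on $E$.
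\end{proof}

\subsection{Generating functions over a free $G$-manifold}\label{sec:GF}

Suppose that $F$ is overtwisted. Fix $\Lambda_t$, $\kappa$ and $P$ as in Proposition \ref{prop:zigzag}, and write $\Lambda=\Lambda_1$.

A function on a vector bundle over a closed manifold $X$ is {\em quadratic at infinity} if its fiberwise gradient differs by a bounded amount from that of a fiberwise non-degenerate quadratic form. We need Chekanov's theorem \cite{Ch96}, see also \cite{EG98}: {\em if a closed Legendrian submanifold of $J^1X$ has a generating function quadratic at infinity, then so does every Legendrian isotopic to it.}

For each closed connected free $G$-manifold $E$ we make the following construction once and for all. Take the family $\Phi_b$ of Proposition \ref{prop:straight}. The map $(b,q)\mapsto\Phi_b(q)$ on $E\times\Lambda_t$ pulls $dz-y\,dx$ back to a form which vanishes on each $b\times\Lambda_t$. We use this form as the $T^*E$-coordinate, and obtain a Legendrian embedding of $E\times\Lambda_t$ into $J^1(E\times\R^n)$. Its slice over $b$ is $\Phi_b(\Lambda_t)$. By the equivariance of $\Phi_b$, its image is invariant under the action induced from $E\times\R^n$. We thus get a Legendrian isotopy $\widehat\Lambda_t$ in $J^1X$, where
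$$X=(E\times S^n)/G,\qquad S^n=\R^n\cup\infty.$$

Choose $C$ such that $z>-C$ on $B$ and on all $\widehat\Lambda_t$. Since $\Lambda_0\subset B$, the Legendrian $\widehat\Lambda_0$ is generated by the function of Proposition \ref{prop:zigzag}(i). Modify this function for large $|\eta|$ so that it acquires one more fiberwise critical point, a minimum with value $-C$, and equals $\eta^2$ near infinity; we enlarge $C$ if necessary. The new function generates the union of $\widehat\Lambda_0$ and the $1$-jet graph of the constant $-C$. By Chekanov's theorem, the union of $\widehat\Lambda_1$ and this graph has a generating function quadratic at infinity. Let $\GF(b,x,\zeta)$ be its invariant lift to a vector bundle over $E\times S^n$. For each $b$ the function $\GF(b,\cdot,\cdot)$ generates the union of $\Phi_b(\Lambda)$ and the graph of $-C$.

A function $h\geq0$ on $\R^n$ will be called a {\em perturbation} if it is invariant, has compact support in $\{v\neq0\}$, and is so $C^1$-small that the Legendrians $T_h(s,c)$ generated by $f_s+c+h$ lie in $\Int B$ for $(s,c)\in\Pi$. Consider the invariant functions
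$$D_{s,h}(b,x,\zeta,\eta)=\GF(b,x,\zeta)-f_s(x,\eta)-h(x).$$

\begin{lemma}\label{lm:crit}
For $(s,c)\in\Pi$ and $b\in E$, the critical points of $D_{s,h}(b,\cdot)$ with value $c$ are in bijection with the points of $\Lambda\cap T_h(s,c)$. A critical point is non-degenerate if the tangent spaces at the corresponding point are transverse in the contact hyperplane.
\end{lemma}

\begin{proof}
With $\Phi_b(\Lambda)$ in place of $\Lambda$, this is the usual description of the critical points of a difference of generating functions. The graph of $-C$ does not contribute, as it misses $B$. Finally, $\Phi_b(\Lambda)\cap B=\Lambda\cap B$, because $\Phi_b$ is a bijection which is the identity on $B$.
\end{proof}

In particular, $P$ gives a non-degenerate critical point of $D_{0,0}(b,\cdot)$ for each $b$. The negative eigenspaces of the Hessians form a $G$-vector bundle over $E$. As the action on $E$ is free, there is a second $G$-vector bundle whose sum with the first is $E\times\R^l$, with the trivial action on $\R^l$. We add to $\GF$ a negative definite quadratic form on this second bundle. Lemma \ref{lm:crit} is unaffected, and from now on {\em the negative bundle at $P$ is trivial}.

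Set
$$A_h(s,c)=\{D_{s,h}<c\},\qquad A(s,c)=A_0(s,c).$$
Outside a compact set the gradient of $D_{s,h}$ is bounded away from zero, and $\partial_sD_{s,h}$ is bounded. Hence the usual deformation arguments of equivariant Morse theory apply to these sets.

\subsection{Negligible segments}

Consider vertical segments $\tau=s\times[c,c']\subset\Pi$, where $c\leq c'$. We call $\tau$ {\em negligible} if there is an $m$, {\em independent of $E$}, such that $a^m$ kills the pair $(A(s,c'),A(s,c))$ for every $E$.

\begin{lemma}\label{lm:h}
For any perturbation $h$, the segment $\tau$ is negligible if and only if some power of $a$, independent of $E$, kills $(A_h(s,c'),A_h(s,c))$.
\end{lemma}

\begin{proof}
We have $A(s,c)\subset A_h(s,c)$, and the difference lies over the set $\{v\neq0\}\subset\R^n$. By Lemma \ref{lm:kill}(i), $a$ kills this pair. The same holds for $c'$. Now compare both pairs in question with $(A_h(s,c'),A(s,c))$, using Lemma \ref{lm:kill}(ii).
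\end{proof}

\begin{lemma}\label{lm:perturb}
Let $(s,c),(s,c')\in\Pi$. Suppose that the non-fixed points of $\Lambda\cap(T(s,c)\cup T(s,c'))$ form a compact set. Then there is a perturbation $h$ such that $\Lambda\cap(T_h(s,c)\cup T_h(s,c'))$ consists of fixed points.
\end{lemma}

\begin{proof}
By \eqref{eq:fixed}, this compact set projects into $\{v\neq0\}$. Let $\chi\geq0$ be an invariant function with compact support in $\{v\neq0\}$ which equals $1$ near the projection. Put $h=\varepsilon\chi$, $\varepsilon>0$.

Outside the support of $\chi$ nothing changes, and all intersection points there are fixed. Over the compact set $\mathrm{supp}\,\chi\setminus\Int\{\chi=1\}$ there are no intersection points for $\varepsilon=0$, and hence none for small $\varepsilon$. An intersection point over $\Int\{\chi=1\}$ can exist only if $c+\varepsilon$ or $c'+\varepsilon$ is a critical value of $D_{s,0}(b,\cdot)$, for any one choice of $E$ and $b$. By Sard's theorem we can choose $\varepsilon$ so that this is not the case.
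\end{proof}

\begin{lemma}\label{lm:slide}
On the space of segments whose end points are not on the front of $Z$, the property of being negligible is locally constant.
\end{lemma}

\begin{proof}
Let $\tau_0=s_0\times[c_0,c_0']$ be such a segment. By Proposition \ref{prop:zigzag}(ii) and Lemma \ref{lm:perturb}, there is a perturbation $h$ for which $T_h(s_0,c_0)$ and $T_h(s_0,c_0')$ are disjoint from $\Lambda$. This persists for all segments $s\times[c,c']$ in a convex neighborhood of $\tau_0$. The neighborhood is defined in terms of $\Lambda$ alone, so it does not depend on $E$.

By Lemma \ref{lm:crit}, $c$ and $c'$ are regular values of $D_{s,h}$ for all these segments and all $E$. Thus for each $E$ the equivariant homotopy type of $(A_h(s,c'),A_h(s,c))$ is constant on the neighborhood. It remains to apply Lemma \ref{lm:h}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}

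We continue to assume that $F$ is overtwisted. By transversality $P$ is isolated in $\Lambda\cap T(0,z_2)$, so the other points of this intersection form a compact set. Lemma \ref{lm:perturb} gives a perturbation $h$ with $\Lambda\cap T_h(0,z_2)=\{P\}$. It vanishes near the projection of $P$, so the corresponding critical point is still non-degenerate, and hence isolated. It follows that there is $\varepsilon>0$ such that
\begin{equation}\label{eq:isolated}
\Lambda\cap T_h(0,c)=\varnothing\quad\hbox{for }0<|c-z_2|\leq\varepsilon.
\end{equation}
Taking $\varepsilon$ small, put $c_1=z_2-\varepsilon$, $c_2=z_2+\varepsilon$, and choose $c_0,c_3\in[-\sigma,\sigma]$ so that
$$c_0<z_1<c_1<z_2<c_2<z_3<c_3.$$

We can slide the segment $0\times[c_0,c_2]$ past the cusp which joins the two lower branches of the zigzag, and then shrink it to a point, keeping its end points off the front. By Lemma \ref{lm:slide} it is negligible. The other cusp shows that $0\times[c_1,c_3]$ is negligible. By Lemma \ref{lm:kill}(iii), so is $0\times[c_1,c_2]$. Hence, by Lemma \ref{lm:h}, there is an $m$ such that $a^m$ kills $(A_h(0,c_2),A_h(0,c_1))$ for every $E$.

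On the other hand, by \eqref{eq:isolated} and Lemma \ref{lm:crit}, the only critical points of $D_{0,h}$ with values in $[c_1,c_2]$ are those given by $P$. They form a non-degenerate critical manifold, a copy of $E$ on the level $z_2$, whose negative bundle is $E\times\R^l$. Therefore
$$\pi_G^*\big(A_h(0,c_2),A_h(0,c_1)\big)\cong\pi_G^{*-l}(E),$$
compatibly with multiplication by $a$. We conclude that $a^m=0$ in $\pi_G^{mV}(E)$ for every $E$. This contradicts Lemma \ref{lm:Segal}. \qed

\section{Invariant open cells without fixed points}\label{sec:domain}

In this section and the next $G$ is a compact Lie group. The letter $V$ now denotes a unitary representation with $V^G=0$, and $S(V)$ is its unit sphere. We call $V$ {\em admissible} if $S(V)$ contains finitely many orbits whose Euler characteristics have greatest common divisor $1$. The material of this section is purely topological, and follows the ideas of \cite{CF59,HH67}.

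\subsection{Equivariant maps of degree zero}

\begin{lemma}\label{lm:admissible}
If $G$ is not $p$-toral for any $p$, then it has an admissible representation.
\end{lemma}

\begin{proof}
Let $\mathbb T$ be a maximal torus and $N$ its normalizer. The finite group $N/\mathbb T$ is non-trivial, since otherwise $G=\mathbb T$. For a prime $p$ dividing its order, let $N_p\subset N$ be the preimage of a Sylow $p$-subgroup. The group $N_p$ is $p$-toral, so $N_p\neq G$. From $\chi(G/\mathbb T)=|N/\mathbb T|$ we get $\chi(G/N_p)=[N:N_p]$, and these numbers have greatest common divisor $1$.

Every closed subgroup is the stabilizer of a vector in some unitary representation, see \cite{Br72}. Take the sum of such representations for the groups $N_p$, and discard its trivial summand.
\end{proof}

\begin{lemma}\label{lm:degree}
If $V$ is admissible, there is a smooth equivariant map $S(V)\to S(V)$ of degree $0$.
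\end{lemma}

\begin{proof}
Let $O\subset S(V)$ be an orbit with $\chi(O)\neq0$. The invariant vector field $x\mapsto ix$ is nowhere tangent to $O$, since otherwise it would be a non-vanishing tangent field on $O$. Thus $O$ has positive codimension, its normal bundle has an invariant non-vanishing section, and the orbits $e^{i\theta}O$ for small $\theta$ are disjoint copies of $O$. It suffices to show that by changing the identity map near $O$ we can change its degree by $\chi(O)$, and also by $-\chi(O)$.

Let $\pi:N\to O$ be a small closed invariant tubular neighborhood in $S(V)$. Deform the identity equivariantly near $N$ so that it equals $\pi$ on $N$. For $x\in O$ let $S_x\subset S(V)$ be the unit sphere of the normal space to $O$ in $V$. It contains $\pm x$. The rescaled exponential map at $-x$ identifies $S_x$ with the disc $\pi^{-1}(x)$ whose boundary is collapsed to $x$. This defines an equivariant map $\gamma:N\to S(V)$ which agrees with $\pi$ on $\partial N$.

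Up to this collapse, $\gamma$ is the Gauss map of the boundary of a tube around $O$ in $V$. By Hopf's theorem it covers a generic point $\pm\chi(O)$ times, counted with signs, whereas $\pi$ misses a generic point. So replacing $\pi$ by $\gamma$ changes the degree by $\pm\chi(O)$. To get the other sign, precompose $\gamma$ with the fiberwise reflection of $N$ along the invariant section. Finally, we smooth the resulting map equivariantly.
\end{proof}

\subsection{A basin of attraction}

\begin{prop}\label{prop:cell}
Let $V$ be admissible, and $W=V\oplus V$. There is an invariant open set $Q\subset W\setminus0$ with the following property. For any compact sets $C_1\subset W$ and $C_2\subset Q$ there are an open set $\Delta\subset Q$ diffeomorphic to a Euclidean space, and a diffeotopy $\psi_t$ of $W$ which is the identity near $C_2$, such that $\psi_0=\Id$ and $\psi_1(C_1\cup C_2)\subset\Delta$.
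\end{prop}

\begin{proof}
Let $\varphi$ be the map of Lemma \ref{lm:degree}. The map $v\mapsto2\varphi(v/|v|)$ on $\{|v|\geq1\}$ has a smooth equivariant extension $k:V\to V$ with $k(0)=0$. Since $\varphi$ has degree $0$, it also has a smooth non-equivariant extension $\bar k$ with $|\bar k|\equiv2$. Consider the diffeomorphisms
$$H(v,w)=(k(v)+w/8,\,v),\qquad \bar H(v,w)=(\bar k(v)+w/8,\,v)$$
of $W$. The first is equivariant and fixes $0$. They coincide on the invariant set
$$K=\{1\leq|v|\leq3,\ |w|\leq4\}.$$
The map $\bar H$ sends the convex hull of $K$ into $\{\frac32\leq|v|\leq\frac52,\ |w|\leq3\}\subset\Int K$. So there is a bounded convex open set $\Omega\supset K$ with smooth boundary such that $\Delta_0=\bar H(\Omega)$ satisfies
$$H(K)\subset\Delta_0\subset K.$$
The open sets $\Delta_j=H^{-j}(\Delta_0)$, $j\geq0$, increase. Their union $Q=\bigcup_jH^{-j}(K)$ is invariant and does not contain $0$.

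A compact set $C_2\subset Q$ lies in some $\Delta=\Delta_j$. The diffeomorphism $H^{-j}\bar H$ of $W$ takes the convex set $\Omega$ to $\Delta$. In these coordinates we take for $\psi_t$ a radial compression which is the identity on a large compact subset of $\Omega$.
\end{proof}

\section{Realization of fixed point sets}\label{sec:real}

Every closed contact manifold $(Y,\ker\alpha)$ has a contact embedding into some $J^1\R^k$. Namely, embed $Y$ in $\R^k$, extend $\alpha$ to a form $\sum a_idx_i$, and put $y_i=-a_i(x)$, $z=0$. We regard its conformal symplectic normal bundle $\nu_0$ as a Hermitian bundle, so that $\xi\oplus\nu_0\cong Y\times\C^k$. The group $G$ acts trivially on $Y$, $\nu_0$ and $J^1\R^k$.

\begin{prop}\label{prop:real}
Let $V$ be admissible, and $W=V\oplus V$. Suppose that there are Hermitian $G$-bundles $\nu$ over $Y$ and $\EE$ over $S(W)$ such that $\nu^G=0$, and such that the pull-backs of $\nu$ and of $\nu_0\oplus\EE$ to $Y\times S(W)$ are equivariantly isomorphic. Then $(Y,\xi)$ is the fixed point set of an action of $G$ on a standard contact manifold.
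\end{prop}

\subsection{Recognizing the standard space}

The following criterion is a routine consequence of the disc theorem, compare \cite{CKS09}.

\begin{lemma}\label{lm:exhaust}
Suppose that every compact subset of a contact manifold $M$ lies in a standard open subset. Then $M$ is standard.
\end{lemma}

\begin{proof}
Put $B_i=\delta_i(B)$, $i=1,2,\dots$ There are contact embeddings $j_i:B_i\to M$ whose images exhaust $M$ and satisfy $j_i(B_i)\subset j_{i+1}(\Int B_{i+1})$. By Lemma \ref{lm:disc}, we can inductively precompose $j_{i+1}$ with a contactomorphism supported in $\Int B_{i+1}$ so that it extends $j_i$. The union of these embeddings is a contactomorphism from the standard space onto $M$.
\end{proof}

\subsection{The contact manifold of a family}

Let $\XX\to W$ be a submersion with a smoothly varying contact structure on its fibers. Denote by $\JJ(\XX)$ the manifold of all tangent hyperplanes to $\XX$ which intersect the tangent space to the fiber in its contact hyperplane. It inherits the tautological hyperplane field of the space of contact elements of $\XX$.

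For a product family $(N,\ker\alpha)\times O$ these hyperplanes are the kernels of the forms $\alpha-p\,dq$, $q\in O$. Hence
\begin{equation}\label{eq:J}
\JJ(N\times O)=\big(N\times T^*O,\ \ker(\alpha-p\,dq)\big).
\end{equation}
Our families will be unions of open product families, so $\JJ(\XX)$ is a contact manifold. The construction is natural. A diffeomorphism of $\XX$ which maps fibers contactomorphically to fibers induces a contactomorphism of $\JJ(\XX)$, and an open subset of $\XX$ gives an open subset of $\JJ(\XX)$.

\subsection{Proof of Proposition \ref{prop:real}}

{\bf The family.} An invariant unitary connection on $\nu$ extends the fiberwise form $\lambda$ to the total space. Near the zero section $\alpha+\lambda$ is an invariant contact form, and $Y$ is a contact submanifold with normal bundle $\nu$.

For $q\in S(W)$ consider the standard contact manifold $\BB_q=J^1\R^k\times\EE_q$. It contains $Y$ as a contact submanifold with normal bundle $\nu_0\oplus\EE_q\cong\nu$. A neighborhood of a closed contact submanifold is determined by the submanifold and its conformal symplectic normal bundle \cite[Theorem 2.5.15]{Ge08}. The proof of this fact uses exponential maps and Moser's method, so with invariant metrics and forms it works equivariantly, and with parameters in the compact manifold $S(W)$. We obtain an invariant neighborhood $U$ of the zero section of $\nu$, and a smooth family of open contact embeddings
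$$j_q:U\to\BB_q,\qquad j_{gq}\circ g=g\circ j_q.$$
Extend $\EE$, $\BB$ and $j$ to $W\setminus0$ by radial projection. Take $Q$ from Proposition \ref{prop:cell}, and set
$$\XX=(U\times W)\cup\BB|_Q,$$
where the open subset $U\times Q$ is identified with its image under $j$. The manifold $\XX$ is Hausdorff: points in different fibers are separated by the projection to $W$, and each fiber lies in one of the two open pieces. The group $G$ acts on $\XX$, and hence on $M=\JJ(\XX)$ by contactomorphisms.

{\bf The fixed point set.} Fixed points lie over $0\in W$, and $0\notin Q$. So by \eqref{eq:J} they lie in $U\times T^*W$. As $\nu^G=0$ and $W^G=0$, the fixed point set is $Y\times0$, with the contact structure $\xi$.

{\bf Engulfing.} Let $C\subset M$ be compact. Its image in $\XX$ is the union of a compact subset of $U\times W$ and a compact subset of $\BB|_Q$. Let $C_1\subset W$ and $C_2\subset Q$ be their projections. Take $\Delta$ and $\psi_t$ from Proposition \ref{prop:cell}, and an open set $O$, $C_2\subset O\subset\Delta$, on which $\psi_t=\Id$.

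The diffeotopy $\Id\times\psi_t$ of $U\times W$ extends by the identity to the open subset
$$\XX_O=(U\times W)\cup\BB|_O\subset\XX.$$
It induces a contact isotopy of the open subset $\JJ(\XX_O)\supset C$, which moves $C$ into $\JJ(\BB|_\Delta)$. Cutting off its Hamiltonian outside a neighborhood of the trace of $C$, we obtain a contactomorphism of $M$ which moves $C$ into $\JJ(\BB|_\Delta)$.

The Hermitian bundle $\EE$ is trivial over $\Delta$. By \eqref{eq:J},
$$\JJ(\BB|_\Delta)\cong J^1\R^k\times\C^l\times T^*\Delta,$$
where $l$ is the rank of $\EE$. Since $\Delta$ is diffeomorphic to a Euclidean space, this contact manifold is standard. Thus $C$ lies in a standard open subset, and $M$ is standard by Lemma \ref{lm:exhaust}. \qed

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We verify the hypotheses of Proposition \ref{prop:real}.

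a) Take $V$ from Lemma \ref{lm:admissible}. Since $\xi$ is stably trivial, after increasing $k$ we have $\nu_0\cong Y\times\C^m$. Over $S(W)$ there is an equivariant splitting $W=\C q\oplus q^\perp$, and the section $q$ trivializes the first summand equivariantly. So we can take $\nu=Y\times W^m$ and $\EE_q=(q^\perp)^m$.

b) Let $V=\theta_1\oplus\theta_2$, where $\theta_1$ and $\theta_2$ are faithful characters of the two factors of $G$. The sphere $S(V)$ contains orbits with $r$ and with $s$ points, so $V$ is admissible. The exterior algebra of $W$ is a sum of characters $\theta_1^i\theta_2^j$ with $0\leq i,j\leq2$. As $r,s\geq3$, the only trivial one among them is $\bigwedge^0W$. Write $\bigwedge^{\rm even}W=\C\oplus W_0$ and $\bigwedge^{\rm odd}W=W_1$, so that $W_0^G=W_1^G=0$. Clifford multiplication by $q$ is an equivariant unitary isomorphism $\C\oplus W_0\cong W_1$ over $S(W)$. Put
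$$\nu=(\nu_0\otimes W_1)\oplus(\xi\otimes W_0).$$
Then $\nu^G=0$, and over $Y\times S(W)$ we have
$$\nu\cong\nu_0\oplus\big((\nu_0\oplus\xi)\otimes W_0\big)\cong\nu_0\oplus W_0^k.$$
So we can take $\EE=S(W)\times W_0^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ is not $p$-toral for any $p$, apply Theorem \ref{thm:real}a) to an overtwisted contact structure on $S^3$. This shows that (i) implies (ii).

For a finite $p$-group, (i) follows from Lemma \ref{lm:normal} and Proposition \ref{prop:rigid}. Now let $G$ be $p$-toral, with identity component $\mathbb T$, and let $\mathbb T_p\subset\mathbb T$ consist of the elements of $p$-power order. The group $\mathbb T/\mathbb T_p$ is uniquely $p$-divisible, so the extension $G/\mathbb T_p\to G/\mathbb T$ splits. The preimage of a splitting is dense in $G$, and is an increasing union of finite $p$-subgroups $G_i$.

Let $o$ be a fixed point of $G$. For large $i$ the groups $G_i$ and $G$ have the same fixed vectors in the tangent space at $o$. Hence the component through $o$ of the fixed point set of $G$ is also a component of the fixed point set of $G_i$, and so it is tight.
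\end{proof}

\end{document}
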